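\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbf{R}}
\newcommand\bE{\mathbf{E}}
\newcommand\bP{\mathbf{P}}
\newcommand\bD{\mathbf{D}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cW{\mathcal{W}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{On a Pathwise Approach to Space Inverses\\ of Stochastic Flows}
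\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Leahy and Mikulevi\v{c}ius that a jump SDE with adapted coefficients generates a flow of diffeomorphisms whose inverse has moments of all orders in weighted H\"older norms. By Kolmogorov's criterion, the inverse of the Jacobian matrix grows more slowly than any power of $|x|$. From this bound, Hadamard's path-lifting argument both constructs and estimates the inverse map, one $\omega$ at a time. We also obtain short proofs of the strong limit theorem and of the SPDE for the inverse flow.
\end{abstract}

\tableofcontents

\section{Introduction}

We work on a complete probability space $(\Omega,\cF,\bP)$ with a filtration $(\cF_t)_{t\ge0}$ that satisfies the usual conditions. Relative to this filtration, $w^\varrho$, $\varrho\ge1$, are independent Wiener processes and $q(dt,dz)$ is a compensated Poisson random measure with intensity $\pi(dz)dt$, where $(Z,\mathcal Z,\pi)$ is a sigma-finite measure space. Given $T>0$ and a stopping time $\tau\le T$, let $X_t=X_t(\tau,x)$, $x\in\bR^d$, solve
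\begin{equation}\label{eq:SDE}
\begin{aligned}
dX_t&=b_t(X_t)dt+\sigma^\varrho_t(X_t)dw^\varrho_t+\int_ZH_t(X_{t-},z)q(dt,dz),\quad \tau<t\le T,\\
X_t&=x,\quad t\le\tau .
\end{aligned}
\end{equation}
Repeated indices are summed. The coefficients are jointly measurable random fields, with $b$ and $\sigma$ progressive and $H$ predictable in $(\omega,t)$.

J.-M. Leahy and R. Mikulevi\v{c}ius proved in \cite{LeMi15} that, for coefficients of smoothness $\beta>1$, the maps $X_t(\tau,\cdot)$ are diffeomorphisms, and that they and their inverses have moments of all orders in weighted H\"older norms of any order $\beta'<\beta$. They also proved that both depend continuously on the coefficients. For $H\equiv0$ and $\beta>2$, they identified $u_t=X_t^{-1}(\tau,\cdot)$ as the unique classical solution of
\begin{equation}\label{eq:SPDE}
\begin{aligned}
du_t&=\Big(\tfrac12\sigma^{i\varrho}_t\sigma^{j\varrho}_t\partial_{ij}u_t-\hat b^i_t\partial_iu_t\Big)dt-\sigma^{i\varrho}_t\partial_iu_t\,dw^\varrho_t,\quad \tau<t\le T,\\
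u_t(x)&=x,\quad t\le\tau,
\end{aligned}
\end{equation}
where $\hat b^i=b^i-\sigma^{j\varrho}\partial_j\sigma^{i\varrho}$. The purpose of this paper is to give simpler proofs of these three results.

The theory of flows with jumps goes back to \cite{Me81,FuKu85}; see \cite{Ku04} for an account. When the coefficients are deterministic, the inverse flow can be estimated through a backward SDE. When they are random and $H\equiv0$, it can be studied through a forward equation, at the cost of extra smoothness \cite{Bi81,OcPa89,Ku90}. The proof in \cite{LeMi15} avoids both restrictions. It takes the existence of the inverse from H. Kunita's homeomorphism theorem. It then estimates fractional Sobolev norms of the inverse by a change of variables in a double integral, using negative moments of $1+|X_t(x)|$ and of $|X_t(x)-X_t(y)|$. More recently, A. Agresti, M. Sauerbrey and M. Veraar \cite{AgSaVe25} treated continuous flows with random coefficients by a fixed-point argument modelled on the inverse function theorem. They obtain H\"older regularity of the inverse in time as well as in space, qualitatively on $\bR^d$ and quantitatively on the torus.

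Our proof needs no homeomorphism theorem for flows, neither of these negative moment estimates, and no Sobolev norms. Probability serves only to show that $\nabla X_t$ and the matrix $(\nabla X_t)^{-1}$, which solve linear SDEs, are $O(|x|^\delta)$ for every $\delta>0$, with a random constant that has all moments. The rest is calculus. A map $f$ with $(\nabla f)^{-1}=O(|x|^{1/2})$ is invertible, and $f^{-1}$ sends the ball of radius $R$ into a ball of radius $O(R^2)$. This crude bound is enough, because squaring the radius only turns $\delta$ into $2\delta$. The same argument bounds $X_t\circ X_s^{-1}$, so uniformity in the initial time needs no further estimate, even when there are jumps. For \eqref{eq:SPDE}, one application of It\^o's formula replaces the time discretization of \cite{LeMi15}.

The ingredients are classical, and our contribution is their combination. Slow spatial growth of derivatives of continuous flows is known from \cite{OcPa89,MoSc98,ImSc99}. Differentiation in the mean with respect to a parameter and the equation for the inverse Jacobian matrix are standard \cite{Kr80,Ku04}. Lemma \ref{lem:Hadamard} is a quantitative case of J. Hadamard's theorem \cite{Ha06}, proved by the usual lifting of segments (Wa\.zewski's equation); see \cite{DeGoZa94}. Hadamard's theorem also appears in \cite{LeMi15}, where it is applied to the jump maps and to a flow already known to be a homeomorphism. As in \cite{Ku04,LeMi15}, we define the two-parameter flow by composition, and as in \cite{LeMi15}, we use interpolation in the limit theorem. The test function computation in Section \ref{sec:SPDE} is borrowed from the theory of stochastic transport equations; see, e.g., \cite{FlGuPr10,Zh10}.

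Section \ref{sec:results} contains the notation and the statements. Section \ref{sec:flows} proves the moment estimates and the limit theorem, and Section \ref{sec:SPDE} treats \eqref{eq:SPDE}. The appendix collects routine facts about H\"older norms and the form of Kolmogorov's criterion that we use. No result of \cite{LeMi15} is assumed.

\section{Outline of main results}\label{sec:results}

Let $r_1(x)=\sqrt{1+|x|^2}$ and $B_R=\{x\in\bR^d:|x|\le R\}$. Let $Q$ be a ball or $\bR^d$, and let $v$ map $Q$ into a Banach space $E$. We put $|v|_{0;Q;E}=\sup_Q|v|_E$ and
\[
|v|_{\gamma;Q;E}=|v|_{0;Q;E}+
\begin{cases}
\sup_{x\ne y}|v(x)-v(y)|_E\,|x-y|^{-\gamma},&0<\gamma\le1,\\
|\nabla v|_{\gamma-1;Q;E^d},&\gamma>1 .
\end{cases}
\]
These norms define the spaces $\cC^\gamma(Q;E)$ and $\cC^\gamma_{loc}(\bR^d;E)$. When $E$ is clear, we write $|v|_{\gamma;R}$ for $Q=B_R$ and $|v|_\gamma$ for $Q=\bR^d$. A $\cC^\gamma_{loc}$-diffeomorphism is a bijection of $\bR^d$ that belongs to $\cC^\gamma_{loc}$ together with its inverse. We write $f^{-1}$ for an inverse map and $(\nabla f)^{-1}$ for an inverse matrix.

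For $\beta'\ge1$ and $\epsilon>0$, let $\cW^{\beta'}_\epsilon$ be the space of continuously differentiable maps $f:\bR^d\to\bR^d$ with
\[
\|f\|_{\beta',\epsilon}:=|r_1^{-(1+\epsilon)}f|_0+|r_1^{-\epsilon}\nabla f|_{\beta'-1}<\infty .
\]
It embeds continuously in $\cC^{\beta'}_{loc}$. The symbol $D([0,T];E)$ stands for the c\`adl\`ag paths in $E$. The exponent $\beta>1$ in the following assumption is fixed throughout, and the constants $N$, which may change from line to line, may depend on it.

\begin{assumption}[$\beta$]\label{asm}
\leavevmode
\begin{enumerate}[(1)]
\item There are a constant $N_0$ and a predictable field $K_t(z)\ge0$ such that, for all $\omega,t,z$,
\begin{gather*}
|r_1^{-1}b_t|_0+|\nabla b_t|_{\beta-1}+|r_1^{-1}\sigma_t|_0+|\nabla\sigma_t|_{\beta-1}\le N_0,\\
|r_1^{-1}H_t(z)|_0+|\nabla H_t(z)|_{\beta-1}\le K_t(z),\qquad K_t(z)+\int_ZK_t^2\,d\pi\le N_0,
\end{gather*}
where $\sigma$ is regarded as $\ell_2$-valued.
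\item There are constants $\eta\in(0,1)$ and $N_\kappa$ such that $|(I+\nabla H_t(x,z))^{-1}|\le N_\kappa$ whenever $|\nabla H_t(x,z)|>\eta$.
\end{enumerate}
\end{assumption}

The main result is the following theorem, which contains Theorem 2.1 of \cite{LeMi15}.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{asm}$(\beta)$ holds with $\beta>1$, and let $\beta'\in[1,\beta)$, $\epsilon>0$ and $p\ge2$.
\begin{enumerate}[(1)]
\item For every stopping time $\tau\le T$, the solution of \eqref{eq:SDE} has a modification with the following properties. Almost surely, all the maps $X_t(\tau)$ and $X_{t-}(\tau)$ are $\cC^{\beta'}_{loc}$-diffeomorphisms, both $X_\cdot(\tau)$ and $X^{-1}_\cdot(\tau)$ belong to $D([0,T];\cW^{\beta'}_\epsilon)$, and the left limit of $X^{-1}_\cdot(\tau)$ at $t$ is the inverse of $X_{t-}(\tau)$. Moreover,
\begin{align}
\bE\sup_{t\le T}\|X_t(\tau)\|^p_{\beta',\epsilon}&\le N(d,p,N_0,T,\beta',\epsilon),\label{eq:direct}\\
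\bE\sup_{t\le T}\|X^{-1}_t(\tau)\|^p_{\beta',\epsilon}&\le N(d,p,N_0,T,\beta',\epsilon,\eta,N_\kappa).\label{eq:inverse}
\end{align}
\item If $H\equiv0$, then $X_t(s,x)$ has a modification such that, almost surely, $X_t(s)$ and $X_t^{-1}(s)$ are continuous $\cW^{\beta'}_\epsilon$-valued functions of $(s,t)\in[0,T]^2$. Moreover,
\begin{equation}\label{eq:two}
\bE\sup_{s,t\le T}\Big(\|X_t(s)\|^p_{\beta',\epsilon}+\|X^{-1}_t(s)\|^p_{\beta',\epsilon}\Big)\le N(d,p,N_0,T,\beta',\epsilon).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The proof gives \eqref{eq:two} for general $H$ as well, with a constant that also depends on $\eta$ and $N_\kappa$.
\end{remark}

Next, let $X^{(n)}$ be the flow with coefficients $b^{(n)},\sigma^{(n)},H^{(n)}$. Theorem 2.3 of \cite{LeMi15} assumes that the coefficients and their gradients converge in uniform and H\"older norms. We need only pointwise convergence of the coefficients, which those hypotheses imply.

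\begin{theorem}\label{thm:limit}
Suppose that $(b,\sigma,H)$ and all $(b^{(n)},\sigma^{(n)},H^{(n)})$ satisfy Assumption \ref{asm}$(\beta)$, $\beta>1$, with the same constants. Suppose also that, for every $x$,
\[
|b^{(n)}_t(x)-b_t(x)|+|\sigma^{(n)}_t(x)-\sigma_t(x)|+\int_Z|H^{(n)}_t(x,z)-H_t(x,z)|^2\pi(dz)\to0
\]
in $d\bP\,dt$-measure. Then for all stopping times $\tau\le T$ and all $\beta'\in[1,\beta)$, $\epsilon>0$, $p\ge2$,
\[
\lim_{n\to\infty}\bE\sup_{t\le T}\Big(\|X^{(n)}_t(\tau)-X_t(\tau)\|^p_{\beta',\epsilon}+\|X^{(n);-1}_t(\tau)-X^{-1}_t(\tau)\|^p_{\beta',\epsilon}\Big)=0,
\]
where $X^{(n);-1}_t(\tau)$ is the inverse of $X^{(n)}_t(\tau)$.
\end{theorem}

By a \emph{classical solution} of \eqref{eq:SPDE} we mean an adapted random field $v$ such that $v$, $\nabla v$ and $\nabla^2v$ are almost surely continuous in $(t,x)$ and, for each $x$, the integral form of \eqref{eq:SPDE} holds almost surely for all $t$. Since the other terms are continuous in $(t,x)$, the stochastic integral then has a version for which the equation holds for all $(t,x)$ at once.

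\begin{theorem}\label{thm:SPDE}
Suppose that $H\equiv0$ and that Assumption \ref{asm}$(\beta)$ holds with $\beta>2$. Then, for every stopping time $\tau\le T$, the field $u_t=X_t^{-1}(\tau)$ is the unique classical solution of \eqref{eq:SPDE}. Almost surely, $r_1^{-\lambda}u\in C([0,T];\cC^{\beta'}(\bR^d;\bR^d))$ for all $\lambda>1$ and $\beta'\in[1,\beta)$.
\end{theorem}

Together with \eqref{eq:two}, this contains Theorem 2.4 of \cite{LeMi15}.

\section{Properties of the flow and its inverse}\label{sec:flows}

Multiplying the coefficients by the predictable process $\mathbf 1_{t>\tau}$ preserves all our hypotheses and their constants. We therefore take $\tau=0$ from now on and write $X_t(x)=X_t(0,x)$.

\subsection{Moment estimates of the direct flow and its Jacobian matrix}

The arguments of this subsection are standard, and we include them to keep the proof self-contained. It is convenient to treat the three integrals in \eqref{eq:SDE} as one. Let
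\[
E_p=\bR\times\ell_2\times\big(L_2(\pi)\cap L_p(\pi)\big),\qquad p\ge2,
\]
with the sum of the four norms. An \emph{integrand} is a triple $G=(G^0,G^1,G^2)$ that is measurable in the same way as $(b(x),\sigma(x),H(x))$. Its integral is
\[
\cI_t(G)=\int_0^tG^0_s\,ds+\int_0^tG^{1\varrho}_s\,dw^\varrho_s+\int_0^t\!\!\int_ZG^2_s(z)\,q(ds,dz).
\]
The inequalities of Burkholder and Kunita (see \cite[Section 2]{Ku04}) state that
\begin{equation}\label{eq:BDG}
\bE\sup_{s\le t}|\cI_s(G)|^p\le N(p,T)\,\bE\int_0^t|G_s|_{E_p}^p\,ds,\qquad t\le T.
\end{equation}
Let $\cS_p$ and $\cG_p$ be the Banach spaces of adapted c\`adl\`ag processes and of integrands, with
\[
\|V\|^p_{\cS_p}=\bE\sup_{t\le T}|V_t|^p,\qquad \|G\|^p_{\cG_p}=\bE\int_0^T|G_t|^p_{E_p}dt .
\]
Vectors and matrices are treated entrywise, and $V_-$ is the process of left limits.

We write $V\in\cC^\gamma(\cS)$ if $x\mapsto V(x)$ belongs to $\cC^\gamma(\bR^d;\cS_p)$ for every $p\ge2$, and we define $\cC^\gamma(\cG)$ likewise. H\"older's inequality gives $\|GV_-\|_{\cG_p}\le N\|G\|_{\cG_{2p}}\|V\|_{\cS_{2p}}$. Hence, by Leibniz's rule, $GV_-\in\cC^\gamma(\cG)$ whenever $G\in\cC^\gamma(\cG)$ and $V\in\cC^\gamma(\cS)$. All such statements below are quantitative: each norm in the conclusion is bounded in terms of finitely many of the norms in the hypothesis.

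Call a matrix integrand $A$ \emph{bounded} if $\sup_{\omega,t}|A_t|_{E_p}<\infty$ for every $p$. For such $A$, Picard iteration, \eqref{eq:BDG} and Gronwall's lemma show that the linear equation $V=\cI(AV_-+G)$ has a unique solution $V=:\cR_AG$, and that
\begin{equation}\label{eq:linear}
\|\cR_AG\|_{\cS_p}\le N\|G\|_{\cG_p},
\end{equation}
where $N$ depends only on $d$, $p$, $T$ and the bound on $A$.

\begin{lemma}\label{lem:linear}
Let $\gamma>0$ and $A,G\in\cC^\gamma(\cG)$, with $A(x)$ bounded uniformly in $x$. Then $V(x)=\cR_{A(x)}G(x)$ belongs to $\cC^\gamma(\cS)$.
\end{lemma}

\begin{proof}
Subtracting the equations at $x$ and $y$ gives
\[
V(y)-V(x)=\cR_{A(x)}\big[(A(y)-A(x))V_-(y)+G(y)-G(x)\big].
\]
With \eqref{eq:linear}, this proves the case $\gamma\le1$. Let $\gamma>1$ and assume the lemma for $\gamma-1$. Then $V\in\cC^{\gamma-1}(\cS)$, and taking difference quotients in the identity above yields $\partial_iV=\cR_A[(\partial_iA)V_-+\partial_iG]$. The bracket belongs to $\cC^{\gamma-1}(\cG)$, so $\partial_iV\in\cC^{\gamma-1}(\cS)$.
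\end{proof}

Let $\bD$ denote the Banach space of c\`adl\`ag vector or matrix functions on $[0,T]$, with the supremum norm.

\begin{proposition}\label{prop:direct}
Under Assumption \ref{asm}$(\beta)$, the flow has a modification such that, almost surely, $x\mapsto X_\cdot(x)$ belongs to $\cC^{\beta'}_{loc}(\bR^d;\bD)$ for all $\beta'<\beta$, and $\nabla X_t(x)$ is invertible for all $t$ and $x$. It satisfies \eqref{eq:direct} and, for all $\epsilon>0$ and $p\ge2$,
\begin{equation}\label{eq:invJac}
\bE\sup_{t\le T}|r_1^{-\epsilon}(\nabla X_t)^{-1}|_0^p\le N(d,p,N_0,T,\epsilon,\eta,N_\kappa).
\end{equation}
\end{proposition}

\begin{proof}
Put $F=(b,\sigma,H)$, so that $X(x)=x+\cI(F(X_-(x)))$. Say that a field $\Phi$, measurable in the same way as $F$, is \emph{of class $\gamma$} if $\sup_{\omega,t}|\Phi_t|_{\gamma;\bR^d;E_p}<\infty$ for every $p$. Since $\int K_t^p\,d\pi\le N_0^{p-1}$, Assumption \ref{asm} shows that $F(0)$ is bounded and that $\nabla F$ is of class $\beta-1$. By Picard iteration, \eqref{eq:BDG} and Gronwall's lemma, the solution exists, is unique, and satisfies
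\begin{equation}\label{eq:Lip}
\|X(0)\|_{\cS_p}\le N,\qquad \|X(y)-X(x)\|_{\cS_p}\le N|y-x| .
\end{equation}

\emph{The Jacobian matrix.} Let $A=\nabla F(X_-)$ and $U=I+\cR_AA$, so that
\begin{equation}\label{eq:U}
U=I+\cI(\nabla F(X_-)U_-).
\end{equation}
Then
\[
X(y)-X(x)-U(x)(y-x)=\cR_{A(x)}\big[F(X_-(y))-F(X_-(x))-A(x)(X_-(y)-X_-(x))\big].
\]
The bracket is a Taylor remainder, and its $\cG_p$-norm is at most $N|y-x|^{\beta\wedge2}$ by \eqref{eq:Lip}. Thus $U$ is the derivative of $x\mapsto X(x)$ in every $\cS_p$.

We claim that, for $0<\gamma\le\beta-1$,
\[
\Phi(X_-)\in\cC^\gamma(\cG)\ \text{ for all $\Phi$ of class $\gamma$},\qquad\text{and}\qquad U\in\cC^\gamma(\cS).
\]
The second assertion follows from the first, with $\Phi=\nabla F$, by Lemma \ref{lem:linear}. For $\gamma\le1$, the first follows from \eqref{eq:Lip}. For $\gamma>1$, the same Taylor estimate shows that $\Phi(X_-)$ has the derivative $\nabla\Phi(X_-)U_-$ in $\cG_p$, and this product belongs to $\cC^{\gamma-1}(\cG)$ by the claim for $\gamma-1$. The claim follows by induction. In particular, $U\in\cC^{\beta-1}(\cS)$.

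\emph{Its inverse.} Let $h=\nabla H$ and $\alpha=1\wedge(\beta-1)$. The matrix $(I+h)^{-1}$ is bounded in terms of $d$, $\eta$ and $N_\kappa$: use the Neumann series where $|h|\le\eta$, and Assumption \ref{asm}(2) elsewhere. Hence $\bar h:=(I+h)^{-1}-I=-(I+h)^{-1}h$ satisfies $|\bar h_t(z)|_\alpha\le NK_t(z)$, and the field
\[
\Psi=\Big(\nabla\sigma^\varrho\nabla\sigma^\varrho-\nabla b-\int_Z\bar hh\,d\pi,\ -\nabla\sigma,\ \bar h\Big)
\]
is of class $\alpha$. By the claim and Lemma \ref{lem:linear}, applied to transposes, the solution of $W=I+\cI(W_-\Psi(X_-))$ belongs to $\cC^\alpha(\cS)$. In It\^o's product formula for $WU$, the $dt$ and $dw$ terms cancel, and what remains is
\[
d(W_tU_t)=\int_ZW_{t-}\,(h+\bar h+\bar hh)_t(X_{t-},z)\,U_{t-}\,q(dt,dz).
\]
This vanishes because $(I+\bar h)(I+h)=I$. So $W(x)U(x)=I$ for each $x$.

\emph{Modifications.} Apply Lemma \ref{lem:Kolmogorov} to $X$, $U$ and $W$. Almost surely, the resulting modifications satisfy $\nabla X=U$, and $WU=I$ holds for rational $x$ and hence for all $x$. The estimate in that lemma, applied to $W$, is \eqref{eq:invJac}. Applied to $U$, it gives \eqref{eq:direct}, because $|r_1^{-(1+\epsilon)}X_t|_0\le|X_t(0)|+|r_1^{-\epsilon}\nabla X_t|_0$.
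\end{proof}

\subsection{Inversion of a single map}

Nothing in this subsection is random.

\begin{lemma}\label{lem:Hadamard}
Let $f:\bR^d\to\bR^d$ be continuously differentiable, with $\nabla f$ invertible everywhere and $|(\nabla f)^{-1}|\le Mr_1^{1/2}$. Then $f$ is a bijection with a continuously differentiable inverse, and
\begin{equation}\label{eq:Hadamard}
r_1(f^{-1}(y))^{1/2}\le1+M|y-f(0)|,\qquad y\in\bR^d .
\end{equation}
\end{lemma}

\begin{proof}
By the inverse function theorem, $f$ is locally injective. This gives \emph{uniqueness of lifts}: if two continuous maps $c_1,c_2$ on a connected space satisfy $f\circ c_1=f\circ c_2$ and agree at one point, then they agree everywhere, since $\{c_1=c_2\}$ is open and closed.

Fix $y$ and consider the ordinary differential equation
\[
c'(\theta)=(\nabla f)^{-1}(c(\theta))\,(y-f(0)),\qquad c(0)=0 .
\]
Along any solution, $\frac{d}{d\theta}r_1(c)^{1/2}\le M|y-f(0)|$. So the local solution given by Peano's theorem extends to a solution $c_y$ on $[0,1]$, and $r_1(c_y)^{1/2}\le1+M|y-f(0)|$. By the chain rule,
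\begin{equation}\label{eq:lift}
f(c_y(\theta))=f(0)+\theta(y-f(0)).
\end{equation}
If $y_n\to y$, then the paths $c_{y_n}$ are uniformly bounded and uniformly Lipschitz. Each of their limit points starts at $0$ and satisfies \eqref{eq:lift}, so it equals $c_y$. Thus $g(y):=c_y(1)$ is continuous, and $f\circ g=\mathrm{id}$. Finally, $g\circ f$ and $\mathrm{id}$ agree at $0$ and have the same composition with $f$, so they are equal. Hence $g=f^{-1}$, and $g$ is continuously differentiable by the inverse function theorem.
\end{proof}

The next proposition is the central step of the paper.

\begin{proposition}\label{prop:inversion}
For all $\beta'>1$ and $\epsilon>0$, there are $\delta\in(0,\frac12]$, $k$ and $N$, depending only on $d$, $\beta'$ and $\epsilon$, with the following property. Let $M\ge1$, and let $f$ and $\psi$ satisfy
\[
\|f\|_{\beta',\delta}\le M,\qquad |r_1^{-\delta}(\nabla f)^{-1}|_0\le M,\qquad \|\psi\|_{\beta',\delta}\le M .
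\]
Then $f$ is a $\cC^{\beta'}_{loc}$-diffeomorphism and $\|\psi\circ f^{-1}\|_{\beta',\epsilon}\le NM^k$.
\end{proposition}

\begin{proof}
Let $\gamma=\beta'-1$, and let $\delta\le\frac12$ be arbitrary for the moment. By Lemma \ref{lem:Hadamard}, the inverse $g=f^{-1}$ exists. Since $|f(0)|\le M$, we get from \eqref{eq:Hadamard} that, for $R\ge1$,
\[
g(B_R)\subset B_\rho,\qquad \rho:=9M^4R^2 .
\]
Put $\Lambda=M\rho^\delta$, so that $1\le\Lambda\le3M^3R^{2\delta}$. Call a quantity \emph{controlled} if it is at most $N\Lambda^m$, where $N=N(d,\gamma,\delta)$ and the exponent $m$ depends only on $\gamma$.

By hypothesis and Lemma \ref{lem:weights}(1), the norms $|\nabla f|_{\gamma;\rho}$, $|\nabla\psi|_{\gamma;\rho}$ and $|(\nabla f)^{-1}|_{0;\rho}$ are controlled. By Lemma \ref{lem:calculus}(2), so is $|(\nabla f)^{-1}|_{\gamma;\rho}$. Now
\[
\nabla g=(\nabla f)^{-1}\circ g,\qquad \nabla(\psi\circ g)=(\nabla\psi\circ g)\nabla g .
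\]
The first identity shows that $|\nabla g|_{0;R}$ is controlled. By Lemma \ref{lem:calculus}(3), it also shows that $|\nabla g|_{\alpha;R}$ is controlled if $|\nabla g|_{(\alpha-1)\vee0;R}$ is, for any $\alpha\le\gamma$. After finitely many steps, $|\nabla g|_{\gamma;R}$ is controlled. The second identity and Lemma \ref{lem:calculus} then give, for some $m=m(\gamma)\ge1$,
\[
|\nabla(\psi\circ g)|_{\gamma;R}\le N\Lambda^m\le NM^{3m}R^{2m\delta},\qquad R\ge1 .
\]
Choose $\delta=\min(\frac12,\frac{\epsilon}{2m})$. Since also $|\psi(g(0))|\le Mr_1(g(0))^{3/2}\le27M^7$, Lemma \ref{lem:weights}(1) completes the proof.
\end{proof}

We also need to compare the inverses $g$ and $\tilde g$ of two diffeomorphisms $f$ and $\tilde f$. Fix $y$ and let $e=(\tilde f-f)(g(y))$. Then $g(y)=\tilde g(y+e)$, and so
\begin{equation}\label{eq:compare}
|\tilde g(y)-g(y)|\le|\nabla\tilde g|_{0;|y|+1}\,\big|(\tilde f-f)(g(y))\big|\qquad\text{if }\ \big|(\tilde f-f)(g(y))\big|\le1 .
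\end{equation}

\subsection{Moment estimates of the inverse flow: Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to consider $\beta'>1$. Fix $\beta''\in(\beta',\beta)$.

(1) Take the modification from Proposition \ref{prop:direct}, which satisfies \eqref{eq:direct}, and take $\delta$ from Proposition \ref{prop:inversion}. By \eqref{eq:direct} and \eqref{eq:invJac}, the random variable
\[
M=1+\sup_{t\le T}\Big(\|X_t\|_{\beta',\delta}+|r_1^{-\delta}(\nabla X_t)^{-1}|_0\Big)
\]
has moments of all orders, with bounds that depend only on the order and on the parameters in \eqref{eq:inverse}. As $s\uparrow t$, the map $X_s$ and its derivatives converge pointwise to $X_{t-}$ and its derivatives, so $M$ also bounds the same two norms for $X_{t-}$. By Proposition \ref{prop:inversion}, almost surely all the maps $X_t$ and $X_{t-}$ are $\cC^{\beta'}_{loc}$-diffeomorphisms, and
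\begin{equation}\label{eq:key}
\sup_{s,t\le T}\|X_t\circ X_s^{-1}\|_{\beta',\epsilon}\le NM^k .
\end{equation}
The same bound holds with $X_{s-}$ in place of $X_s$. Since $X_0=\mathrm{id}$, taking $t=0$ gives \eqref{eq:inverse}.

As $s\downarrow t$ or $s\uparrow t$, the map $X_s$ converges pointwise to $X_t$ or $X_{t-}$, respectively. By \eqref{eq:compare} and \eqref{eq:key}, $X_s^{-1}$ converges pointwise to the inverse of the limit. The bounds above also hold with $(\beta'',\epsilon/2)$ in place of $(\beta',\epsilon)$, so Lemma \ref{lem:weights}(2) turns pointwise convergence into convergence in $\cW^{\beta'}_\epsilon$. This proves the assertions about paths.

Finally, $X_t^{-1}(y)$ is $\cF_t$-measurable, since $\{X_t^{-1}(y)\in C\}=\{\min_C|X_t-y|=0\}$ for compact $C$. With right-continuity in time, this also shows that the suprema above are measurable.

(2) Define $X_t(s)=X_{t\vee s}\circ X_s^{-1}$. To see that this is a modification of the solution started at $s$, consider the identity
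\[
X_{t\vee s}(\xi)=X_s(\xi)+\cI_t\big(\mathbf 1_{(s,T]}F(X_-(\xi))\big),\qquad F=(b,\sigma,H).
\]
It holds for constant $\xi$, and hence for $\cF_s$-measurable $\xi$ with finitely many values. It extends to every $\cF_s$-measurable $\xi$: if $\xi_n\to\xi$, then $\sup_t|X_t(\xi_n)-X_t(\xi)|\to0$ almost surely, so the integrals converge in probability. For $\xi=X_s^{-1}(x)$, it is equation \eqref{eq:SDE} with $\tau=s$.

The inverse of $X_t(s)$ is $X_s\circ X_{t\vee s}^{-1}$, so \eqref{eq:key} bounds both terms in \eqref{eq:two}. So far we have not used that $H\equiv0$. If it is, then $\eta$ and $N_\kappa$ play no role and $X_{t-}=X_t$. By part (1), $X_t\circ X_s^{-1}(x)$ is then continuous in $(s,t)$ for each $x$, and Lemma \ref{lem:weights}(2) gives continuity in $\cW^{\beta'}_\epsilon$ as before.
\end{proof}

\subsection{Convergence of flows and their inverses: Proof of Theorem \ref{thm:limit}}

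\begin{proof}[Proof of Theorem \ref{thm:limit}]
Fix $\beta''\in(\beta',\beta)$. Theorem \ref{thm:main} bounds all moments of the flows and their inverses in the norm $\sup_t\|\cdot\|_{\beta'',\epsilon/2}$, uniformly in $n$. By Lemma \ref{lem:weights}(2) and uniform integrability, it therefore suffices to show that each of the two differences tends to zero at every fixed point of $\bR^d$, uniformly in $t$, in probability.

Let $F^{(n)}=(b^{(n)},\sigma^{(n)},H^{(n)})$. By \eqref{eq:BDG} and Gronwall's lemma,
\[
\|X^{(n)}(x)-X(x)\|_{\cS_2}\le N\|(F^{(n)}-F)(X_-(x))\|_{\cG_2}.
\]
The fields $F^{(n)}-F$ are uniformly Lipschitz, so the hypothesis implies that $|F^{(n)}_t-F_t|_{0;B_R;E_2}\to0$ in measure for every $R$. Hence the integrand on the right tends to zero in measure. It is dominated by $Nr_1(X_-(x))$, so the right side tends to zero. This proves the theorem for the direct flows.

Consequently, for each $y$,
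\[
\sup_t\big|(X^{(n)}_t-X_t)(X_t^{-1}(y))\big|\le\sup_t\|X^{(n)}_t-X_t\|_{\beta',\epsilon}\ \sup_tr_1(X_t^{-1}(y))^{1+\epsilon}\to0
\]
in probability. The variables $\sup_t|\nabla X_t^{(n);-1}|_{0;|y|+1}$ are bounded in probability by \eqref{eq:inverse}. Thus \eqref{eq:compare} gives $\sup_t|X^{(n);-1}_t(y)-X_t^{-1}(y)|\to0$ in probability.
\end{proof}

\section{The SPDE for the inverse flow: Proof of Theorem \ref{thm:SPDE}}\label{sec:SPDE}

Let $H\equiv0$. We use two standard facts about an adapted field $v$, continuous in $(t,x)$, that satisfies $dv_t(x)=f_t(x)dt+g^\varrho_t(x)dw^\varrho_t$ for each $x$. Here $f$ and the $\ell_2$-valued field $g$ are progressive, continuous in $x$, and almost surely bounded on each set $[0,T]\times B_R$.

The first is the stochastic Fubini theorem \cite[Section 2]{Kr11}: the equation may be integrated in $x$ over any ball, under the $dt$ and $dw$ integrals. The second is the It\^o--Wentzell formula \cite[Theorem 3.1]{Kr11}: if, in addition, $\nabla v$ and $\nabla^2v$ are continuous in $(t,x)$ and $\nabla g$ has the same properties as $g$, then
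\begin{equation}\label{eq:IW}
\begin{aligned}
d\big(v_t(X_t)\big)={}&\Big(f+b^i\partial_iv+\tfrac12\sigma^{i\varrho}\sigma^{j\varrho}\partial_{ij}v+\sigma^{j\varrho}\partial_jg^\varrho\Big)_t(X_t)\,dt\\
&+\big(g^\varrho+\sigma^{i\varrho}\partial_iv\big)_t(X_t)\,dw^\varrho_t .
\end{aligned}
\end{equation}
The integrands in \cite{Kr11} are predictable, which can be arranged here by a change on a $d\bP\,dt$-null set.

\begin{proof}[Proof of Theorem \ref{thm:SPDE}]
The field $u_t=X_t^{-1}$ is adapted, and it has the stated regularity by Theorem \ref{thm:main} and Lemma \ref{lem:weights}(1). Write \eqref{eq:SPDE} as $du=\cL u\,dt+\cM^\varrho u\,dw^\varrho$. Since $\beta>2$, the formal adjoints of these operators can be computed classically. The second derivatives of $\sigma$ cancel, and we find
\begin{align*}
\cM^{\varrho*}\phi&=\sigma^{i\varrho}\partial_i\phi+\phi\dv\sigma^\varrho,\\
\cL^*\phi&=\tfrac12\sigma^{i\varrho}\sigma^{j\varrho}\partial_{ij}\phi+(b^i+\sigma^{i\varrho}\dv\sigma^\varrho)\partial_i\phi+c\phi,
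\end{align*}
where $c=\dv b+\frac12(\dv\sigma^\varrho\dv\sigma^\varrho-\partial_i\sigma^{j\varrho}\partial_j\sigma^{i\varrho})$.

Let $J_t=\det\nabla X_t$. It is continuous in $t$, never vanishes and starts at $1$, so it is positive. Equation \eqref{eq:U}, It\^o's formula and the expansion
$\det(I+a)=1+\tr a+\frac12((\tr a)^2-\tr(a^2))+O(|a|^3)$
give Liouville's formula
\[
dJ_t=c_t(X_t)J_t\,dt+(\dv\sigma^\varrho_t)(X_t)J_t\,dw^\varrho_t .
\]
Hence, for every smooth $\phi$ with compact support,
\begin{equation}\label{eq:dual}
d\big(\phi(X_t)J_t\big)=(\cL_t^*\phi)(X_t)J_t\,dt+(\cM_t^{\varrho*}\phi)(X_t)J_t\,dw^\varrho_t .
\end{equation}
Evaluate \eqref{eq:dual} at the initial point $y$, multiply by $y$, and integrate over $y\in B_R$. Almost surely, all the integrands vanish outside the bounded set $\bigcup_{t\le T}u_t(\operatorname{supp}\phi)$, so we may let $R\to\infty$. The substitution $x=X_t(y)$ turns $\int y\,\chi(X_t(y))J_t(y)\,dy$ into $\int u_t\chi\,dx$. Using this in each term and integrating by parts, we obtain
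\[
\int u_t\phi\,dx=\int x\phi\,dx+\int_0^t\!\!\int(\cL_su_s)\phi\,dx\,ds+\int_0^t\!\!\int(\cM^\varrho_su_s)\phi\,dx\,dw^\varrho_s .
\]
Let $\phi$ run through an approximate identity at a point $x$. The fields $\cL u$ and $\cM u$ are continuous in $x$ and almost surely bounded on each $[0,T]\times B_R$. Dominated convergence for ordinary and stochastic integrals therefore gives \eqref{eq:SPDE} at $x$.

For uniqueness, let $v$ be any classical solution. With $f=\cL v$ and $g^\varrho=-\sigma^{i\varrho}\partial_iv$, both brackets in \eqref{eq:IW} vanish. Thus, almost surely, $v_t(X_t(y))=y$ for all $t$ and all rational $y$. By continuity this holds for all $y$, and so $v_t=X_t^{-1}$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{lem:calculus}
For each $\gamma\ge0$, there are $N=N(d,\gamma)$ and $m=m(\gamma)$ such that the following hold for all $R,\rho\ge1$.
\begin{enumerate}[(1)]
\item $|uv|_{\gamma;R}\le N|u|_{\gamma;R}|v|_{\gamma;R}$, and $|u|_{\alpha;R}\le N|u|_{\gamma;R}$ for $0\le\alpha\le\gamma$.
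\item If $a$ takes values in the invertible matrices, then $|a^{-1}|_{\gamma;R}\le N(1+|a|_{\gamma;R}+|a^{-1}|_{0;R})^m$.
\item If $g:B_R\to B_\rho$ is continuously differentiable, then
\[
|v\circ g|_{\gamma;R}\le N|v|_{\gamma;\rho}\big(1+|\nabla g|_{(\gamma-1)\vee0;R}\big)^m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The second inequality in (1) follows by treating $|x-y|\le1$ and $|x-y|>1$ separately and using the mean value theorem. For $\gamma\le1$, the other inequalities follow from the definition of the norm, the identity $a(x)^{-1}-a(y)^{-1}=a(x)^{-1}(a(y)-a(x))a(y)^{-1}$, and the bound $|g(x)-g(y)|\le|\nabla g|_{0;R}|x-y|$. The step from $\gamma-1$ to $\gamma$ follows from Leibniz's rule and the formulas $\partial_i(a^{-1})=-a^{-1}(\partial_ia)a^{-1}$ and $\nabla(v\circ g)=(\nabla v\circ g)\nabla g$.
\end{proof}

Let $Q_j$ be the ball of radius $d+1$ centered at $j\in\mathbf Z^d$. Every unit ball lies in some $Q_j$, and for every real $\lambda$, each derivative of $r_1^\lambda$ is $O(r_1^\lambda)$. The product inequality therefore gives
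\begin{equation}\label{eq:cover}
|r_1^{-\epsilon}v|_\gamma\le N\sup_j\,r_1(j)^{-\epsilon}|v|_{\gamma;Q_j}.
\end{equation}
Below, $\asymp$ means that each side is bounded by a constant multiple of the other, with a constant that depends only on $d$ and the exponents.

\begin{lemma}\label{lem:weights}
Let $\gamma\ge0$, $\epsilon>0$ and $1\le\beta'<\beta''$.
\begin{enumerate}[(1)]
\item We have $|r_1^{-\epsilon}v|_\gamma\asymp\sup_{R\ge1}R^{-\epsilon}|v|_{\gamma;R}$. Consequently,
\[
\|f\|_{\beta',\epsilon}\asymp|f(0)|+\sup_{R\ge1}R^{-\epsilon}|\nabla f|_{\beta'-1;R}
\qquad\text{and}\qquad |r_1^{-(1+\epsilon)}f|_{\beta'}\le N\|f\|_{\beta',\epsilon}.
\]
\item For every $\theta>0$, there are a finite set $S\subset\bR^d$ and a constant $C$ such that, for all $f\in\cW^{\beta''}_{\epsilon/2}$,
\[
\|f\|_{\beta',\epsilon}\le\theta\|f\|_{\beta'',\epsilon/2}+C\max_S|f| .
\]
\end{enumerate}
\end{lemma}

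\begin{proof}
(1) One inequality follows from \eqref{eq:cover}, since $Q_j\subset B_{|j|+d+1}$. The other follows from Lemma \ref{lem:calculus}(1), since $|r_1^\epsilon|_{\gamma;R}\le NR^\epsilon$. For the two consequences, use $|f|_{0;R}\le|f(0)|+R|\nabla f|_{0;R}$.

(2) Splitting the supremum in (1) at a radius $R\ge1$ gives
\[
\|f\|_{\beta',\epsilon}\le NR^{-\epsilon/2}\|f\|_{\beta'',\epsilon/2}+N|f|_{\beta';R}.
\]
The interpolation inequality on a ball \cite[Section 6.8]{GiTr01} states that for each $\theta_1>0$ there is $C$ with $|f|_{\beta';R}\le\theta_1|f|_{\beta'';R}+C|f|_{0;R}$. If $S$ is a finite $\theta_2$-net of $B_R$, then $|f|_{0;R}\le\max_S|f|+\theta_2|\nabla f|_{0;R}$. Now choose $R$ large, then $\theta_1$ small, and then $\theta_2$ small.
\end{proof}

\begin{lemma}\label{lem:Kolmogorov}
Let $\gamma>0$ and $V\in\cC^\gamma_{loc}(\bR^d;\cS_p)$ for all $p\ge2$. Then $V$ has a modification that almost surely belongs to $\cC^\alpha_{loc}(\bR^d;\bD)$ for all $\alpha<\gamma$, and whose derivatives are modifications of the $\cS_p$-derivatives of $V$. If $V\in\cC^\gamma(\cS)$, then for all $\alpha\in[0,\gamma)$, $\epsilon>0$ and $p\ge2$,
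\[
\bE\sup_{t\le T}|r_1^{-\epsilon}V_t|^p_\alpha\le N|V|^p_{\gamma;\bR^d;\cS_{p'}},
\]
where $N$ and $p'\ge p$ depend only on $d$, $p$, $\alpha$, $\gamma$ and $\epsilon$.
\end{lemma}

\begin{proof}
Let $\gamma\le1$. Kolmogorov's criterion for Banach-valued fields \cite[Theorem I.2.1]{ReYo99} gives a continuous modification such that, for each $\alpha<\gamma$ and all sufficiently large $p$,
\begin{equation}\label{eq:Kolmogorov}
\bE|V|^p_{\alpha;Q_j;\bD}\le N(d,p,\alpha,\gamma)\,|V|^p_{\gamma;Q_j;\cS_p}.
\end{equation}
Its chaining proof involves only the real random variables $\sup_t|V_t(x)-V_t(y)|$ and the completeness of $\bD$, so separability of $\bD$ is not needed.

For $\gamma>1$, take continuous modifications of $V$ and of its $\cS_p$-derivative $\nabla V$. The identity
\[
V(y)-V(x)=\int_0^1\nabla V(x+\theta(y-x))(y-x)\,d\theta
\]
holds in $\cS_p$, and its Riemann sums also converge pathwise in $\bD$. So it holds almost surely for all rational $x$ and $y$, and then for all $x$ and $y$. Thus $\nabla V$ is the pathwise derivative of $V$, and \eqref{eq:Kolmogorov} extends to all $\gamma$ by induction.

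Finally, by \eqref{eq:cover} and \eqref{eq:Kolmogorov}, for large $p$,
\[
\bE\sup_{t\le T}|r_1^{-\epsilon}V_t|^p_\alpha\le N|V|^p_{\gamma;\bR^d;\cS_p}\sum_{j\in\mathbf Z^d}r_1(j)^{-\epsilon p}.
\]
The series converges once $\epsilon p>d$. Smaller values of $p$ follow from Jensen's inequality.
\end{proof}

\end{document}
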